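\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\rt}{\tilde r}

\title{The online Ramsey number $\rt(3,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online Ramsey game Builder draws edges one at a time, and Painter immediately colours each of them red or blue. Let $\rt(3,n)$ be the number of rounds that Builder needs to force a red triangle or a blue $K_n$. We show that
\[
\rt(3,n)=\Omega\bigl(n^3/\sqrt{\log n\log\log n}\bigr).
\]
Conlon, Fox, Grinshpun and He conjectured a lower bound of order $n^3/\log n$. Our result proves this conjecture and exceeds it by a power of $\log n$. It reduces the gap to the upper bound $O(n^3)$ from a factor of $(\log n)^2$ to $(\log n)^{1/2+o(1)}$. Painter follows a variant of the triangle-free process which predicts the vertices that Builder is about to use. One step of the analysis adapts Warnke's method of transferring decreasing properties from an independent random model to a constrained process.
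\end{abstract}

\section{Introduction}
The \emph{online Ramsey game} was introduced by Beck~\cite{Beck} and, independently, by Kurek and Ruci\'nski~\cite{KR}. It starts with an infinite set of isolated vertices. In each round Builder draws a new edge and Painter colours it red or blue. The \emph{online Ramsey number} $\rt(s,n)$ is the least number of rounds in which Builder can force a red $K_s$ or a blue $K_n$. The classical Ramsey number $r(s,n)$ determines it only roughly, through $r(s,n)/2\le\rt(s,n)\le\binom{r(s,n)}2$. Conlon~\cite{Conlon} showed that the upper bound can be improved exponentially for infinitely many diagonal cases.

The first non-trivial off-diagonal case is $s=3$. Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and Kim~\cite{Kim} proved that $r(3,n)=\Theta(n^2/\log n)$, and Bohman~\cite{Bohman} showed that the triangle-free process attains the lower bound. For the online problem, Conlon, Fox, Grinshpun and He~\cite{CFGH} proved that
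\begin{equation}\label{eq:old}
c\,n^3/(\log n)^2\le\rt(3,n)\le Cn^3 .
\end{equation}
Their Painter ignores a vertex until its degree is about $n/4$, and then gives it a label in a hidden random graph. Guo and Warnke~\cite{GW} extended this approach from the triangle to other graphs, with the same bound for the triangle.

The lower bound in~\eqref{eq:old} is $n$ times the bound on $r(3,n)$ that Erd\H os~\cite{Erdos} obtained by alterations. With the triangle-free process in mind, the authors of~\cite{CFGH} conjectured that $\rt(3,n)=\Omega(n^3/\log n)$. This is the natural limit of their method. A Painter who copies a fixed triangle-free graph with no independent $n$-set has fewer than $r(3,n)$ labels, and Builder can use these up in $O(n\,r(3,n))$ rounds.

\subsection{Main result}
We prove the conjecture, and show that Painter can do substantially better.

\begin{theorem}\label{thm:main}
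There is $c>0$ such that, for all sufficiently large $n$,
\[
\rt(3,n)\ge\frac{c\,n^3}{\sqrt{\log n\,\log\log n}} .
\]
\end{theorem}

Together with the upper bound on $r(3,n)$ from~\cite{AKS}, this separates the online problem from the classical one by a power of $\log n$.

\begin{corollary}
We have $\rt(3,n)/(n\,r(3,n))=\Omega\bigl(\sqrt{\log n/\log\log n}\bigr)$. \qed
\end{corollary}

We do not determine the order of magnitude of $\rt(3,n)$. It remains open whether the upper bound in~\eqref{eq:old} is tight.

\subsection{Comparison with previous work}
Parts of our analysis resemble Warnke's upper bound for the $C_\ell$-free process~\cite{Warnke}. He shows that every large set contains a well-chosen configuration with many open pairs, so that the process is too unlikely to miss them all. The configuration is found with the help of a transfer theorem: while many choices remain available, a greedy process can be run inside a slightly denser independent model, and so inherits its decreasing properties. We use such a transfer to prove Lemma~\ref{lem:indep}, in a setting where an adversary chooses the pairs. We do not need the differential equation method.

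From~\cite{CFGH} we take the activation of vertices at linear degree and the rule of refusing to close a red triangle. Our count of closed pairs is related to the alteration arguments in~\cite{Erdos,CFGH,GW}. Part of our red graph is an overlay of random blow-ups, as in the construction of Hefty, Horn, King and Pfender~\cite{HHKP} for $r(3,n)$, although it serves a different purpose.

The new difficulty is that Painter can only afford a red density of about $\sqrt{\log n\log\log n}/n$. This is too small for a union bound over all $n$-sets. We therefore arrange the red graph so that a blue clique must repeatedly use the same small groups of vertices. Painter detects the repetition, and raises the red density on the few vertices that Builder could use next.

\subsection{Organization of the paper}
Section~\ref{sec:strategy} defines Painter's strategy, and Section~\ref{sec:tools} contains the probabilistic tools. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from two key lemmas. The transfer theorem is proved in Section~\ref{sec:transfer} and applied in Section~\ref{sec:props}, which gives the first lemma. Section~\ref{sec:good} proves the second.

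\section{Painter's strategy: preliminaries and notation}\label{sec:strategy}
We fix a deterministic strategy for Builder that lasts $M$ rounds, with $M$ as in~\eqref{eq:par2} below. We describe a random strategy for Painter that with high probability (whp) creates neither a red triangle nor a blue $K_n$. Then Builder has no winning strategy, and so $\rt(3,n)>M$.

\subsection{Terminology and notation}
Numbering vertices in order of appearance, we may assume that the vertex set is $[2M]$. The \emph{degree} of a vertex counts the edges drawn at it by Builder. Painter may colour a pair before it is drawn, and she keeps that colour if it is drawn later. The \emph{red graph} consists of all red pairs, drawn or not. A \emph{blue clique} is a set of $n$ vertices all of whose pairs are blue.

Painter also maintains $m$ \emph{cells}. Each cell has a set of \emph{members} and a set of \emph{owners}, both initially empty. We write $u\in A$ if $u$ is a member of $A$. The \emph{ownership graph} joins every cell to its owners.

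An uncoloured pair is \emph{closed} if its ends have a common red neighbour or lie in a common cell. Otherwise it is \emph{open}. A pair that is closed at some moment is called \emph{blocked}. To \emph{try} an uncoloured pair with probability $h$ means the following. If it is closed, it is coloured blue. If it is open, it is coloured red with probability $h$ and blue otherwise; we then say that it is \emph{tossed} with \emph{rate} $h$.

\subsection{Parameters and constants}
Throughout, $n$ is sufficiently large, logarithms are natural, and we ignore rounding. Set $\Lambda=\log n$, $\delta=10^{-3}$ and
\begin{gather}
d=200\sqrt{\Lambda/\log\Lambda},\quad \mu=3000\log\Lambda,\quad L=d\mu,\quad X=n^{2000/d},\quad p=X^2/n,\label{eq:par1}\\
w=\Lambda^{13},\quad m=nw/\mu,\quad N=\delta n^2/L,\quad M=\delta nN/2,\quad \ell=n/X,\quad Y=n\Lambda^8.\label{eq:par2}
\end{gather}
Thus $M$ has the order claimed in Theorem~\ref{thm:main}. We have $X=n^{o(1)}$, while $X$ exceeds every fixed power of $\Lambda$. Moreover,
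\begin{equation}\label{eq:rel}
X^d=n^{2000},\qquad X\le\Lambda^{d/20},\qquad L\ge60000\log X,\qquad dw/m=L/n .
\end{equation}
A \emph{scale} is a number $\tau=2^j\ell\le n$ with $j\ge0$ an integer. There are at most $\Lambda$ scales. We put $D_\tau=\tau n/\Lambda^6$, and note that $D_\tau\ge n^{3/2}$.

A vertex is \emph{active}, \emph{heavy} or \emph{rich} if its degree is at least $\delta n$, $n^{3/2}$ or $n^2/X$, respectively. There are never more than $N$ active, $n^{3/2}$ heavy or $nX$ rich vertices.

\subsection{The strategy}
Some cells will be called \emph{hot} and some vertices \emph{marked}; initially there are none. When Builder draws $uv$, Painter performs the following steps. Steps 2--4 are performed for each $x\in\{u,v\}$ to which they apply, one after the other.

\medskip\noindent\textbf{Step 1.} If $uv$ is uncoloured, try it with probability $h$. Here $h=p$ if both ends were marked at the start of the round, and otherwise
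\begin{equation}\label{eq:rate}
h=\min\Bigl\{p,\ \frac{n}{\Lambda^2D}+\frac{\chi L}{n}\Bigr\}.
\end{equation}
In~\eqref{eq:rate}, $D$ is the larger of the two degrees, counting $uv$. We set $\chi=1$ if both ends were active at the start of the round, and $\chi=0$ otherwise.

\medskip\noindent\textbf{Step 2.} If $x$ has just become active, it joins $d$ cells in turn. Each is chosen uniformly among the cells $A$ for which none of the following holds:
\begin{itemize}
\item[(A1)] $A$ was hot at the end of the previous round;
\item[(A2)] $A$ already has $10\delta n/w$ members;
\item[(A3)] $A$ shares a member with a cell that $x$ has joined;
\item[(A4)] $A$ contains a red neighbour of $x$;
\item[(A5)] more than $\mu/20$ owners of $A$ form a coloured pair with $x$.
\end{itemize}
When $x$ joins $A$, colour red every pair between $x$ and an owner of $A$ that was open just before the choice.

\medskip\noindent\textbf{Step 3.} If $x$ has just become heavy, try with probability $p$, one at a time, all uncoloured pairs between $x$ and the vertices that have already completed Step 3.

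\medskip\noindent\textbf{Step 4.} Suppose that $x$ has just become rich. If at least $n/X$ of its red neighbours have already completed Step 4, call $x$ \emph{crowded} and do nothing. Otherwise $x$ becomes an owner of $w$ cells in turn. Each is chosen uniformly among the cells $A$ for which none of the following holds:
\begin{itemize}
\item[(O1)] $A$ already has $X^2$ owners;
\item[(O2)] $x\in A$;
\item[(O3)] $A$ is owned by a red neighbour of $x$;
\item[(O4)] $A$ is at distance at most five from $x$ in the ownership graph.
\end{itemize}
When $x$ acquires $A$, colour red every pair between $x$ and a member of $A$ that was open just before the choice.

\medskip\noindent\textbf{Step 5.} For each scale $\tau$, list the vertices of degree at least $D_\tau$ in the order in which they reached this degree. A cell is now hot if and only if it contains one of the last $Y$ vertices of some list. Mark every heavy vertex, and every active vertex that lies in at least $d/2$ hot cells. Marks are permanent.

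\begin{lemma}\label{lem:basic}
At least $m/2$ cells are available for each choice in Step 2, and at most $n$ cells are excluded from each choice in Step 4. The red graph is always triangle-free. Each cell has at most $10\delta n/w$ members and at most $X^2$ owners, two cells share at most one member, and the ownership graph has no cycle of length less than eight.
\end{lemma}
\begin{proof}
The last sentence follows from (A2), (O1), (A3) and (O4).

In Step 2, condition (A1) excludes at most $\Lambda Yd=o(m)$ cells, (A2) at most $Ndw/(10\delta n)=m/10$, and (A3) at most $d^2n/w=o(m)$. The vertex $x$ is in at most $\delta n+dX^2\le2\delta n$ coloured pairs. Hence (A4) excludes at most $2\delta nd=o(m)$ cells, and (A5) at most $40\delta nw/\mu=m/25$.

In Step 4 all pairs between $x$ and other heavy vertices are already coloured. So throughout this step fewer than $n/X$ red neighbours of $x$ own cells. Conditions (O1)--(O4) therefore exclude at most $nw/X+d+nw/X+X^5\le n$ cells.

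Only open pairs are coloured red. Together with (A4) and (O2), this shows that no red pair lies inside a cell. No two owners of a cell form a red pair either, by (O3) and since their pair was coloured before the second one acquired the cell. Thus the red pairs added after one choice join $x$ to a set that spans no red pair. As they were all open, they create no triangle.
\end{proof}

Let $T(z)$ be the set of vertices $y$ such that $zy$ was tossed and came up red. The cells and the sets $T(z)$ are called \emph{pieces}; pieces with different labels are regarded as different. The pieces \emph{attached} to $z$ are $T(z)$ and the cells owned by $z$. We record two consequences of the rules.
\begin{itemize}
\item Every blue pair is blocked or was tossed.
\item Every red neighbour of $z$ lies in a piece attached to $z$, or is one of the at most $dX^2$ owners of cells containing $z$.
\end{itemize}

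\section{Probabilistic tools}\label{sec:tools}
We use the following standard form of the Chernoff bounds for adapted sequences. Suppose that before each of finitely many random decisions we \emph{select} an event, possibly empty, that is determined by this decision. The selection may depend on the past. Let $S$ be the number of selected events that occur, and let $\Sigma$ be the sum of their conditional probabilities.

\begin{lemma}\label{lem:tail}
For $s\ge\lambda>0$ we have
\begin{align}
\PP[S\ge s,\ \Sigma\le\lambda]&\le(e\lambda/s)^s,\label{eq:up}\\
\PP[S\le\lambda/2,\ \Sigma\ge\lambda]&\le e^{-\lambda/8},\label{eq:low}\\
\PP[S=0,\ \Sigma\ge\lambda]&\le e^{-\lambda}.\label{eq:zero}
\end{align}
\end{lemma}
\begin{proof}
For $a\ge0$ the partial values of $a^Se^{-(a-1)\Sigma}$ form a supermartingale starting at $1$. Apply Markov's inequality with $a=s/\lambda$, $a=1/2$ and $a=0$.
\end{proof}

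There are at most $e^{3n\Lambda}$ sets of $n$ vertices, so~\eqref{eq:zero} has the following consequence.

\begin{lemma}\label{lem:rates}
Whp, in every blue clique the rates of the tossed pairs sum to at most $4n\Lambda$. \qed
\end{lemma}

\section{Excluding blue cliques}\label{sec:main}

\subsection{Sketch of the proof}
Painter can afford the large rate $p$ between marked vertices, because there are few of them. By Lemma~\ref{lem:rates}, Builder must therefore draw almost every pair of a blue clique before its second end is marked. We list the vertices of the clique in the order in which they are marked, and make three observations.

First, a cell with many owners in the clique can rarely have a member in it. This confines much of the clique to few cells, so these cells are used repeatedly.

Second, any $\ell$ vertices lie in many different cells. So a typical vertex of the clique shares most of its cells with vertices that come at least $\ell$ places earlier.

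Third, by~\eqref{eq:rate}, a vertex typically needs degree $D_\tau$ by the time that the next $\tau$ vertices are marked. Builder can afford only few vertices of this degree, so the vertex is still near the end of its list. Its cells are therefore hot.

It follows that a typical vertex of the clique would have been marked earlier than it was, a contradiction. The second observation requires $X^d$ to be a large power of $n$. To keep the number of marked vertices small we need $\Lambda^d$ to be a large power of $X$. These two requirements determine $d$, and hence the bound in Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:main}}
The first two observations are made precise by the following lemmas, proved in Sections~\ref{sec:props} and~\ref{sec:good}, respectively.

\begin{lemma}\label{lem:expand}
Whp there are no set $W$ of active vertices and set $\cA$ of cells such that $1\le|W|\le\ell$, $|\cA|\le d|W|/10$, and every vertex of $W$ lies in at least $d/2$ cells of $\cA$.
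\end{lemma}

\begin{lemma}\label{lem:config}
Whp every blue clique contains a set $U$ of $n/5$ rich vertices that spans at most $n^2/X^5$ blocked pairs and meets at most $dn/200$ cells.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic} there is no red triangle. Assume that the conclusions of Lemmas~\ref{lem:rates}, \ref{lem:expand} and~\ref{lem:config} hold and that there is a blue clique. Let $U$ be given by Lemma~\ref{lem:config}, and put $k=n/5$. All vertices of $U$ get marked. Write $U=\{u_1,\dots,u_k\}$, where $u_i$ is marked at the end of round $t_i$ and $t_1\le\dots\le t_k$. Set $t_i=t_k$ for $i>k$.

For a scale $\tau$, call an index $i\le k$
\begin{itemize}
\item \emph{$\tau$-slow} if $i+\tau\le k$ and $u_i$ has degree less than $D_\tau$ at the end of round $t_{i+\tau}-1$;
\item \emph{$\tau$-hidden} if more than $Y$ vertices reach degree $D_\tau$ in rounds $t_i,\dots,t_{i+2\tau}-1$.
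\end{itemize}
An index is \emph{good} if it is neither slow nor hidden at any scale. We first show that almost all indices are good.

Let $i$ be $\tau$-slow and $i<j\le i+\tau$. We claim that $u_iu_j$ is blocked or was tossed with rate at least $\Lambda^4/\tau$. Since $p\ge\Lambda^4/\tau$, we may assume that it was tossed with the rate~\eqref{eq:rate}. This happened in a round $t\le t_j\le t_{i+\tau}$. At the start of that round $u_j$ was unmarked, hence not heavy, and $u_i$ had degree less than $D_\tau$. So $D\le D_\tau$ in~\eqref{eq:rate}, and the claim follows. By Lemma~\ref{lem:rates}, the number of $\tau$-slow indices is thus at most
\[
\frac1\tau\Bigl(\frac{n^2}{X^5}+\frac{4n\Lambda\tau}{\Lambda^4}\Bigr)\le\frac{5n}{\Lambda^3}.
\]
At most $2M/D_\tau\le n^2\Lambda^6/\tau$ vertices ever reach degree $D_\tau$. Each round $t$ satisfies $t_i\le t<t_{i+2\tau}$ for at most $2\tau$ indices $i$. So at most $2n^2\Lambda^6/Y=2n/\Lambda^2$ indices are $\tau$-hidden. Summing over the scales, we see that at least $n/6$ indices are good.

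For a cell $A$ that contains some $u_i$ with $i$ good, let $i(A)$ be the least such index. We claim that
\begin{equation}\label{eq:claim}
\text{if $j$ is good, then more than $d/2$ cells $A\ni u_j$ satisfy $j-i(A)<\ell$.}
\end{equation}
Consider a cell $A\ni u_j$ for which $i=i(A)$ satisfies $j-i\ge\ell$. Choose a scale with $\tau\le j-i<2\tau$. Since $i$ is not $\tau$-slow, $u_i$ has reached degree $D_\tau$ by the end of round $t_j-1$. It did not do so before round $t_i$, because heavy vertices are marked. Since $i$ is not $\tau$-hidden, $u_i$ is among the last $Y$ vertices of its list at the end of round $t_j-1$. So $A$ is hot at that time.

If~\eqref{eq:claim} fails, at least $d/2$ cells of $u_j$ are therefore hot at the end of round $t_j-1$. If $u_j$ is active by then, it is marked by then, contrary to the definition of $t_j$. Otherwise it becomes active in round $t_j$, contrary to (A1). This proves~\eqref{eq:claim}.

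Finally, split $[k]$ into consecutive intervals of length $\ell$, the last possibly shorter. For each interval $J$, let $W_J$ be the set of $u_j$ with $j\in J$ good. Let $\cA_J$ be the set of cells $A$ for which $i(A)$ lies in $J$ or in the preceding interval. Then
\[
\sum_J|W_J|\ge n/6\qquad\text{and}\qquad\sum_J|\cA_J|\le dn/100 .
\]
So some $J$ has $W_J\neq\emptyset$ and $|\cA_J|\le d|W_J|/10$. By~\eqref{eq:claim}, this contradicts Lemma~\ref{lem:expand}.
\end{proof}

\section{A transfer theorem for Painter's strategy}\label{sec:transfer}
Let $G$ be the final graph of tossed red pairs. For $i\le N$, let $\cC_i$ be the set of cells joined by the $i$th active vertex, or the empty set if there is no such vertex. Both depend on Builder's choices in a complicated way.

The \emph{independent model} consists of the binomial random graph $G_{2M,p}$ and sets $\cL_1,\dots,\cL_N$. Each $\cL_i$ is the set of entries of a sequence of $\Lambda^2$ uniformly random cells, and all choices are independent. A property of a graph together with $N$ sets of cells is \emph{decreasing} if it is preserved when edges, or elements of the sets, are deleted. The next result is the analogue of the transfer theorem in~\cite[Section~6]{Warnke}, and uses the same rejection sampling.

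\begin{theorem}\label{thm:transfer}
For every decreasing property $\cQ$,
\[
\PP\bigl[(G,\cC_1,\dots,\cC_N)\notin\cQ\bigr]\le\PP\bigl[(G_{2M,p},\cL_1,\dots,\cL_N)\notin\cQ\bigr]+o(1).
\]
\end{theorem}
\begin{proof}
Give each pair an independent uniform label in $[0,1]$, and let a toss with rate $h$ come up red if the label is at most $h$. No pair is tossed twice, so this realises the tosses correctly. All rates are at most $p$. Hence $G$ is contained in the graph of pairs with label at most $p$, which is distributed as $G_{2M,p}$.

For the $i$th active vertex, read the $i$th sequence in order and accept each entry that is currently available, until $d$ cells have been accepted. If the sequence runs out, continue with fresh random cells. Each accepted cell is uniform among the available ones, as required. By Lemma~\ref{lem:basic}, each entry is accepted with conditional probability at least $1/2$. So by~\eqref{eq:low} the sequence runs out with probability at most $e^{-\Lambda^2/16}=o(1/N)$. Thus whp $\cC_i\subseteq\cL_i$ for all $i$.
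\end{proof}

\section{Properties of the random choices}\label{sec:props}

\subsection{Decreasing properties}
\begin{lemma}\label{lem:indep}
Whp the following hold.
\begin{itemize}
\item[(P1)] Every set of $s\le nX$ vertices spans at most $s(7sp+4\Lambda)$ edges of $G$.
\item[(P2)] For $1\le s\le\ell$ and every set $\cA$ of at most $ds/10$ cells, fewer than $s$ indices $i$ satisfy $|\cC_i\cap\cA|\ge d/2$.
\item[(P3)] For every set $\cH$ of at most $n\Lambda^{10}$ cells, at most $n^2/X^9$ indices $i$ satisfy $|\cC_i\cap\cH|\ge d/2$.
\end{itemize}
\end{lemma}
\begin{proof}
All three properties are decreasing, so by Theorem~\ref{thm:transfer} we may work in the independent model.

By~\eqref{eq:up}, a given $s$-set violates (P1) with probability at most $e^{-4s\Lambda}$. There are at most $e^{3s\Lambda}$ such sets.

For (P2), put $\rho=ds/(10m)$, so that $\rho\le1/X$. There are at most $(e/\rho)^{ds/10}$ choices for $\cA$ and $n^{2s}$ choices of $s$ indices. By~\eqref{eq:up}, the corresponding sequences have at least $ds/2$ entries in $\cA$ with probability at most $(\Lambda^2\rho)^{ds/2}$. The failure probability is therefore at most
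\[
\sum_{s\ge1}\bigl(n^2e^{d/10}\Lambda^dX^{-2d/5}\bigr)^s\le\sum_{s\ge1}\bigl(n^2X^{-d/3}\bigr)^s=o(1).
\]

For (P3), the expected number of entries of one sequence in $\cH$ is at most $\mu/\Lambda$. So $|\cL_i\cap\cH|\ge d/2$ has probability at most
\[
\bigl(2e\mu/(d\Lambda)\bigr)^{d/2}\le\Lambda^{-d/2}\le X^{-10}.
\]
By~\eqref{eq:up}, a given $\cH$ violates (P3) with probability at most $(e/X)^{n^2/X^9}=o(2^{-m})$.
\end{proof}

Property (P2) gives Lemma~\ref{lem:expand}.

\subsection{Marked vertices, degrees and codegrees}
\begin{lemma}\label{lem:degrees}
Whp the following hold.
\begin{itemize}
\item[(a)] At most $n^2/X^7$ vertices are ever marked.
\item[(b)] For every $z$, the pieces attached to $z$ cover at most $16\delta n$ vertices.
\item[(c)] Any two pieces share at most $X^3$ vertices.
\item[(d)] Until it has completed Step 3, every vertex has at most $n^{1/2}X^3$ red neighbours.
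\item[(e)] At most $X^6$ vertices are crowded.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Cut each list from Step 5 into consecutive groups of $Y$ vertices. At the end of each round, record for every list which group contains its last vertex. This record takes at most $1+\sum_\tau\lceil2M/(D_\tau Y)\rceil\le X$ values. While it stays the same, each hot cell contains a vertex from one of the recorded groups or their predecessors. There are at most $2Y\Lambda d\le n\Lambda^{10}$ such cells. By (P3), at most $n^{3/2}+X\cdot n^2/X^9$ vertices are marked in total.

(b) Consider the rates of the tosses at $z$. Those in Step 3, and those between marked vertices, sum to at most $pn^2/X^7=o(n)$ by (a). The $j$th edge drawn at $z$ has $D\ge j$, so the first summands in~\eqref{eq:rate} contribute $O(n/\Lambda)$. The second summands contribute at most $NL/n=\delta n$. The total is at most $2\delta n$, so by~\eqref{eq:up} whp $|T(z)|\le6\delta n$ for all $z$. The cells owned by $z$ cover at most $10\delta n$ vertices.

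(c) For two cells this is part of Lemma~\ref{lem:basic}. For any other two pieces, select the event that the next decision adds to one of them a vertex that is already in the other. When (b) holds, both pieces have at most $n$ vertices. So for two sets $T(z),T(z')$ we have $\Sigma\le2np$, and for a set $T(z)$ and a cell we have $\Sigma\le np+2nd/m$. In both cases $\Sigma\le2X^2$. Now apply~\eqref{eq:up} and a union bound.

(d) In this period a vertex is in at most $2n^{3/2}$ tossed pairs. By~\eqref{eq:up}, whp at most $6n^{1/2}X^2$ of them are red, for every vertex. It owns no cells yet, so it has at most $dX^2$ other red neighbours.

(e) By (P1), the rich vertices span at most $8nX^4+nX\cdot dX^2\le nX^5$ red pairs. Each crowded vertex is the later end of at least $n/X$ of them.
\end{proof}

\section{Good configurations exist}\label{sec:good}
In this section we prove Lemma~\ref{lem:config}. We assume that the conclusions of Lemmas~\ref{lem:rates}, \ref{lem:indep} and~\ref{lem:degrees} hold. Formally, each probability estimate below concerns the intersection of the event in question with these conclusions.

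\subsection{Blocked pairs}
Let $I$ be a set of $n$ vertices and put $\sigma=n/X^{10}$. Call a piece \emph{$I$-large} if it contains more than $\sigma$ vertices of $I$.

\begin{lemma}\label{lem:blocked}
There are at most $X^{14}$ $I$-large pieces. All but at most $n^2/X^5$ of the blocked pairs in $I$ have their ends in $I$-large pieces that are equal or attached to a common vertex.
\end{lemma}
\begin{proof}
Let $Z$ be the set of vertices $z$ with $|T(z)\cap I|\ge X^3$. If $Z'\subseteq Z$ and $|Z'|\le n$, then (P1) applied to $Z'\cup I$ gives
\[
\sum_{z\in Z'}|T(z)\cap I|\le4n(14X^2+4\Lambda)<nX^3 .
\]
This rules out $|Z'|=n$, so the bound holds for $Z'=Z$. Hence the number of $I$-large pieces is at most $(nX^3+dn)/\sigma\le X^{14}$.

At most $nd\sigma$ pairs of $I$ lie in a common cell that is not $I$-large. Now consider a pair $uv$ in $I$ that at some moment is uncoloured and has a common red neighbour $z$. At that moment one end, say $u$, has not completed Step 3. So $u$ lies in a piece attached to $z$. Moreover, given $u$, there are at most $n^{1/2}X^3$ choices for $z$, by Lemma~\ref{lem:degrees}(d).

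The pairs in which $v$ owns a cell containing $z$ therefore number at most $n\cdot n^{1/2}X^3\cdot dX^2$. In all other cases $v$ also lies in a piece attached to $z$. Fix such a piece for each end, and call an end \emph{thin} if its piece is $T(z)$ and $z\notin Z$.
\begin{itemize}
\item If both ends are thin, choose $u$, $z$ and $v$ in this order. This gives at most $n\cdot n^{1/2}X^3\cdot X^3$ pairs.
\item If exactly one end is thin, the other lies in a cell owned by $z$. Choose that end, then $z$, then the thin end. This gives at most $n\cdot dX^2\cdot X^3$ pairs.
\item Suppose that neither end is thin, and that the piece of one end is not $I$-large. There are at most $nX^3+ndX^2$ choices for the other end together with $z$, and then at most $(w+1)\sigma$ choices for the first end.
\end{itemize}
The total is at most $n^{3/2}X^7+n\sigma X^4\le n^2/X^5$. The remaining blocked pairs have the stated form.
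\end{proof}

\subsection{Large pieces cover at most half of a blue clique}
\begin{lemma}\label{lem:large}
Whp, for every blue clique $I$, at most $n/2$ vertices of $I$ lie in $I$-large pieces.
\end{lemma}
\begin{proof}
Suppose that this fails for $I$. All vertices of $I$ are active, since an inactive vertex is in fewer than $\delta n$ coloured pairs. By Lemmas~\ref{lem:degrees}(c) and~\ref{lem:blocked}, at most $X^{31}$ vertices lie in two $I$-large pieces. So there is a set $W\subseteq I$ of size $s=n/3$ in which every vertex $u$ lies in exactly one $I$-large piece $P(u)$. We first show that many pairs in $W$ were tossed, and then that this is unlikely.

Let $\Gamma$ be the graph on $W$ that joins $u$ and $v$ if $P(u)$ and $P(v)$ are equal or attached to a common vertex. We count ordered triangles $(u,v,x)$ in $\Gamma$. By Lemma~\ref{lem:degrees}(b) and the bound on the size of a cell, at most $16\delta ns^2$ of them have $P(u)=P(v)$.

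The attachment graph between vertices and pieces is the ownership graph with pendant vertices added, so it has no cycle of length four or six. Hence, if $P(u)\ne P(v)$, these two pieces are attached to a unique common vertex $z$, and $P(x)$ is attached to $z$ as well. This leaves at most $16\delta n$ choices for $x$. In total there are at most $32\delta ns^2=0.096s^3$ ordered triangles.

On the other hand, if $\Gamma$ has $\rho s^2/2$ edges, then by Goodman's argument~\cite{Goodman} the number of ordered triangles is at least
\[
\sum_{(u,v):\,uv\in\Gamma}\bigl(\deg_\Gamma u+\deg_\Gamma v-s\bigr)\ge\rho(2\rho-1)s^3 .
\]
Thus $\rho<0.6$. By Lemma~\ref{lem:blocked}, only $o(s^2)$ blocked pairs in $W$ are not edges of $\Gamma$. At most $s\delta n$ pairs in $W$ were coloured in a round at whose start one end was inactive. So at least $s^2/6=n^2/54$ pairs in $W$ were tossed after both ends had become active. Each had rate at least $L/n$, so these rates sum to at least $Ln/54$.

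We now take a union bound, describing $W$ economically. Fix the labels of a family $\cP$ of at most $X^{14}$ pieces; there are $e^{o(n)}$ choices. We use two kinds of \emph{names}.
\begin{itemize}
\item For $P\in\cP$ and $j\le n$, the name $(P,j)$ denotes the $j$th vertex to enter $P$. It has weight $1$.
\item For $T(z)\in\cP$ and $i\le N$, the name $(z,i)$ denotes the $i$th active vertex. It has weight $p$.
\end{itemize}
The total weight of all names is at most $X^{14}(n+Np)\le nX^{17}$.

In the outcome above, let $\cP$ be the family of $I$-large pieces. Give $u\in W$ a name of the first kind if it had entered $P(u)$ by the end of the round in which it became active. This always applies when $P(u)$ is a cell. Otherwise $P(u)=T(z)$ for some $z$, and we give $u$ the name $(z,i)$; in this case $zu$ was tossed in a later round and came up red. Either way, the name identifies $u$ from the end of the round in which $u$ becomes active.

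Fix a set of $s$ names, of which $k$ are of the second kind. Call a toss \emph{internal} if both ends were active at the start of the round and currently bear names from this set. Call any other toss \emph{special} if it joins $z$ to the $i$th active vertex, for some name $(z,i)$ in the set. Consider the process that starts at $1$ and is multiplied by
\[
\frac{\mathbf 1[\text{blue}]}{1-h}\quad\text{at an internal toss of rate $h$},\qquad\frac{\mathbf 1[\text{red}]}{p}\quad\text{at a special toss}.
\]
This is a non-negative supermartingale. Suppose that the names describe a set $W$ as above. Since $W$ contains no red pair, the $k$ red tosses belonging to the names of the second kind are distinct and not internal. So the final value is at least $p^{-k}e^{Ln/54}$, which has probability at most $p^ke^{-Ln/54}$. Summing over $\cP$ and the sets of names, and using~\eqref{eq:rel}, we bound the failure probability by
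\[
e^{o(n)}\,\frac{(nX^{17})^s}{s!}\,e^{-Ln/54}\le X^{7n}X^{-1000n}=o(1).\qedhere
\]
\end{proof}

\subsection{Most cells have many owners}
\begin{lemma}\label{lem:owned}
Whp, for every set $W$ of $n/5$ rich vertices that are not crowded, fewer than $dn/400$ cells have at most $\mu/20$ owners in $W$.
\end{lemma}
\begin{proof}
Put $a=dn/400$. Number the rich vertices in the order in which they perform Step 4. Fix a set of $n/5$ numbers from $[nX]$ and a set $\cA$ of $a$ cells. For each choice in Step 4 made by a vertex with one of these numbers, select the event that the chosen cell is in $\cA$. By Lemma~\ref{lem:basic}, this event has conditional probability at least $(a-n)/m\ge a/(2m)$.

If the numbers and $\cA$ witness a failure, then
\[
\Sigma\ge\frac n5\cdot\frac{wa}{2m}=\frac{\mu a}{10}\qquad\text{and}\qquad S\le\frac{\mu a}{20}.
\]
By~\eqref{eq:low}, this has probability at most $e^{-\mu a/80}\le\Lambda^{-37a}$. There are at most $(5eX)^{n/5}\le X^n\le\Lambda^{20a}$ choices for the numbers, and at most $(em/a)^a\le\Lambda^{13a}$ choices for $\cA$.
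\end{proof}

\subsection{Finding the configuration}
\begin{proof}[Proof of Lemma~\ref{lem:config}]
Assume also the conclusions of Lemmas~\ref{lem:large} and~\ref{lem:owned}. Let $I$ be a blue clique, and let $I'$ be the set of its vertices that lie in no $I$-large piece. Then $|I'|\ge n/2$, and by Lemma~\ref{lem:blocked} the set $I'$ spans at most $n^2/X^5$ blocked pairs.

Call a pair in $I'$ \emph{exceptional} if it is blocked, or was coloured in a round at whose start neither end was rich. An exceptional pair that is not blocked was tossed with rate at least $X/(\Lambda^2n)$. By Lemma~\ref{lem:rates}, the number of exceptional pairs is at most
\begin{equation}\label{eq:exc}
n^2/X^5+4n^2\Lambda^3/X\le n^2/\sqrt X .
\end{equation}
In particular, only $o(n)$ vertices of $I'$ never become rich. By Lemma~\ref{lem:degrees}(e), we can choose disjoint sets $W,U\subseteq I'$, each consisting of $n/5$ rich vertices that are not crowded, such that all vertices of $W$ perform Step 4 before all vertices of $U$. It remains to show that $U$ meets at most $dn/200$ cells.

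For any fixed disjoint sets $W$ and $U$, select the following events.
\begin{itemize}
\item When $v\in W$ acquires a cell: the cell contains some $u\in U$ for which $uv$ is blue or closed just before the choice.
\item When $u\in U$ joins a cell: the cell is owned by some $v\in W$ for which $uv$ is closed just before the choice.
\end{itemize}
For the sets $W$ and $U$ chosen above, all pairs $uv$ occurring in these conditions are exceptional. Let $e(x)$ be the number of exceptional pairs at $x$ between $W$ and $U$. Each cell is chosen with conditional probability at most $2/m$. A vertex lies in $d$ cells and owns at most $w$ cells. So, by~\eqref{eq:rel} and~\eqref{eq:exc},
\begin{equation}\label{eq:sigma}
\Sigma\le\sum_{v\in W}w\cdot\frac{2d\,e(v)}m+\sum_{u\in U}d\cdot\frac{2w\,e(u)}m\le\frac{4Ln}{\sqrt X}.
\end{equation}

Suppose that $U$ meets more than $dn/200$ cells. By Lemma~\ref{lem:owned}, at least $dn/400$ of them have more than $\mu/20$ owners in $W$. Let $A$ be such a cell, and let $u\in A\cap U$. By (A5), there is an owner $v\in W$ of $A$ for which one of the following holds.
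\begin{itemize}
\item The vertex $v$ acquired $A$ after $u$ had joined it. Since $uv$ never becomes red, it was blue or closed just before $v$ made this choice.
\item The vertex $v$ already owned $A$, and $uv$ was uncoloured, just before $u$ joined $A$. Since $uv$ never becomes red, it was closed at that moment.
\end{itemize}
In both cases a selected event occurred at a decision whose outcome was $A$. Different cells give different decisions, so $S\ge dn/400$.

For fixed $W$ and $U$, inequality~\eqref{eq:up} shows that this and~\eqref{eq:sigma} both hold with probability at most
\[
\bigl(1600e\mu/\sqrt X\bigr)^{dn/400}\le X^{-dn/1000}=n^{-2n}.
\]
There are at most $(2M)^{2n/5}\le n^{6n/5}$ choices for $W$ and $U$. This proves Lemma~\ref{lem:config}, and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
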